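\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Vh}{\widehat{\mathcal V}}
\newcommand{\Mh}{\widehat{\mathcal M}}
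\newcommand{\Nh}{\widehat{\mathcal N}}
\newcommand{\id}{\mathbf 1}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\tr}{\vartriangleright}
\newcommand{\bl}{\blacktriangleleft}
\newcommand{\dslash}[1]{_{/\mkern-5mu/ #1}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\Vect}{\mathsf{Vec}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}

\title{Rigidity of the base for braided enriched monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morrison, Penneys, and Plavnik state that tensored closed monoidal categories enriched in a closed braided category $\cV$ are classified by braided strong monoidal functors from $\cV$ to Drinfeld centers.
We show that over a general base one must use lax centers.
When $\cV$ has finite products and coproducts, we prove that Drinfeld centers suffice if and only if $\cV$ is rigid, and that they then classify all tensored $\cV$-monoidal categories, closed or not.
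A category of proof nets shows that the hypothesis on products and coproducts cannot be omitted.

We then answer their question of when the completion of a closed $\cV$-monoidal category is closed.
We give a necessary and sufficient condition over any closed braided base.
When $\cV$ has an initial object, all these completions are closed if and only if $\cV$ is rigid.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{MP}, Morrison and Penneys related rigid monoidal categories enriched in a braided category $\cV$ to braided oplax monoidal functors $\cF:\cV\to Z(\cT)$ into Drinfeld centers.
Such a functor gives a $\cV$-monoidal category $\cT\dslash\cF$ with the objects of $\cT$, whenever there are hom objects satisfying
\[
\cV(v\to \cT\dslash\cF(a\to b))\cong \cT(a\cF(v)\to b).
\]
Together with Plavnik, they passed from rigid to closed categories \cite[Thm.~1.1]{MPP}, and showed that $\cF$ is strong exactly when $\cT\dslash\cF$ is tensored.
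For $\cV$ closed and braided, their main theorem \cite[Thm.~1.2]{MPP} asserts a bijective correspondence
\begin{equation}
\label{eq:MPP}
\left\{\,\parbox{4.3cm}{\raggedright Tensored closed $\cV$-monoidal categories}\,\right\}
\,\cong\,
\left\{\,\parbox{8cm}{\raggedright Closed monoidal categories $\cT$ with a braided strong monoidal $\cF:\cV\to Z(\cT)$ whose underlying functor to $\cT$ has a right adjoint}\,\right\}.
\end{equation}
Here \emph{closed} means that each $a\otimes-$ has a right adjoint, which on the left hand side is a $\cV$-adjoint.
The rigid case has since been promoted to an equivalence of $2$-categories \cite{Dell,KYZZ} and adapted to unitary categories \cite{DHP}.
The construction of $\cT\dslash\cF$ is developed further in \cite{KZ,KYZZ}, and \cite{Hau} treats closed symmetric monoidal enriched $\infty$-categories.

In this article, we study the range of bases over which \eqref{eq:MPP} holds.
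It does not hold over all of them.

\begin{example}
\label{ex:Three}
Let $\cV=\{0<1\}$, so that $\cV$-monoidal categories are preordered monoids.
Let $\cC$ be the chain $\bot<1<\top$, with $a1=a$ and with $ab=b$ for $b\neq1$.
It is tensored because it has a least element, and it is closed because each $a\otimes-$ preserves that element.
Its classifying functor must send $0$ to $\bot$.
But $\top\bot=\bot$ and $\bot\top=\top$, so $\bot$ has no lift to the Drinfeld center.
\end{example}

In \cite[\S6.4]{MPP}, the half-braidings $a\cF(v)\to\cF(v)a$ are obtained by repeating the construction from the rigid case.
The construction does carry over, but the invertibility of the half-braidings does not.
The rigid case is unaffected, and so is the equivalence of being tensored with being strong.
If we use the \emph{lax center} $Z_\ell(\cT)$ of \cite{DPS}, in which half-braidings need not be invertible, then we get a classification which needs neither $\cV$ nor $\cC$ to be closed.

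\begin{thm}
\label{thm:Lax}
For every braided monoidal category $\cV$, there is a bijective correspondence
\[
\left\{\,\parbox{5.2cm}{\raggedright\rm Tensored $\cV$-monoidal categories $\cC$ in which each $a\otimes-$ preserves tensors}\,\right\}
\,\cong\,
\left\{\,\parbox{8cm}{\raggedright\rm Monoidal categories $\cT$ with a braided strong monoidal $\cF:\cV\to Z_\ell(\cT)$ such that each $a\cF(-):\cV\to\cT$ has a right adjoint}\,\right\}.
\]
The preservation condition is automatic if $\cC$ is closed or $\cV$ is rigid.
Moreover, $\cC$ is closed if and only if $\cT$ is closed, and $\cF(v)$ lies in $Z(\cT)$ if and only if each $-\otimes a$ preserves tensors by $v$.
\end{thm}

The proof in \S\ref{sec:Lax} is an adaptation of the argument of \cite{MP,MPP}, and is close to the canonical construction of \cite{KZ,KYZZ}.
It shows that \eqref{eq:MPP} holds over $\cV$ precisely when the classifying functor of every tensored closed $\cV$-monoidal category lands in the Drinfeld center.
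Our main result, proved in \S\ref{sec:Rigid}, says when this happens.

\begin{thm}
\label{thm:Main}
Let $\cV$ be a closed braided monoidal category with finite products and finite coproducts.
The following are equivalent:
\begin{enumerate}
\item $\cV$ is rigid.
\item Every tensored $\cV$-monoidal category, closed or not, is equivalent to $\cT\dslash\cF$ for a braided strong monoidal functor $\cF:\cV\to Z(\cT)$.
\item The correspondence \eqref{eq:MPP} holds over $\cV$.
\end{enumerate}
More precisely, $v\in\cV$ is dualizable if and only if $\cF(v)\in Z(\cT)$ for every tensored closed $\cV$-monoidal category $\cT\dslash\cF$.
\end{thm}

The hypothesis holds for every additive base and every locally presentable base.
Thus \eqref{eq:MPP} holds over finite dimensional vector spaces, and it fails over sets, over abelian groups, and over all vector spaces.
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ use no products or coproducts, and one would like the same to be true of $(3)\Rightarrow(1)$.
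We show in \S\ref{sec:Nets} that it is not.

\begin{thm}
\label{thm:Nets}
There is a closed symmetric monoidal category which is not rigid, and over which \eqref{eq:MPP} holds.
\end{thm}

We keep the conventions of \cite{MPP}.
In particular, $f\circ g$ means $f$ followed by $g$, tensor products are usually written by juxtaposition, and associators and unitors are left out.
Our $\cV$-monoidal categories are strict, and we tacitly strictify the ordinary monoidal categories that we construct.

\subsection{Oplax classifying functors}

The oplax statement \cite[Thm.~1.1]{MPP} says that every closed $\cV$-monoidal category $\cC$ for which $\cC(1_\cC\to-)$ has an ordinary left adjoint arises from a braided oplax monoidal functor to a Drinfeld center.
It too is true with lax centers (Proposition \ref{prop:Equivalence}).
With Drinfeld centers, we find that it holds only when it says no more than \eqref{eq:MPP}.

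\begin{thm}
\label{thm:Oplax}
Let $\cV$ be as in Theorem \ref{thm:Main}.
The oplax statement holds over $\cV$ if and only if $\cV$ is rigid and every $\cC$ to which the statement applies is tensored.
If $\cV$ is moreover linear over a field $k$, with finite dimensional hom spaces and $\cV(1_\cV\to1_\cV)=k$, then this happens if and only if $\cV$ is equivalent to the category $\Vect$ of finite dimensional vector spaces.
\end{thm}

\subsection{Completion for closed \texorpdfstring{$\cV$}{V}-monoidal categories}

For $\cV$ closed, \cite{MPP} embeds each $\cV$-monoidal category $\cC$ in a tensored one, its \emph{completion} $\overline\cC$.
In \cite[\S8.3]{MPP}, the authors ask when $\overline\cC$ is closed, given that $\cC$ is.
They prove that rigidity of $\cV$ suffices, and ask whether a left adjoint or left $\cV$-adjoint of $\cC(1_\cC\to-)$ might suffice instead.
We answer these questions in \S\ref{sec:Completion}.

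\begin{thm}
\label{thm:Criterion}
Let $\cV$ be closed and braided, and let $\cC$ be a closed $\cV$-monoidal category.
Then $\overline\cC$ is closed if and only if for all $c\in\cC$ and $u,w\in\cV$ there are $d\in\cC$, $x\in\cV$, and an isomorphism of presheaves
\[
\Vh(u\to\cC(-\to c)w)\cong\cC(-\to d)x.
\]
\end{thm}

Call $\cV$ \emph{monomial} if each functor $y\mapsto\Vh(u\to yw)$ is isomorphic, compatibly with strengths, to one of the form $y\mapsto\Vh(u'\to y)w'$; see Definition \ref{defn:Monomial}.
Rigid categories and cartesian closed categories are monomial.

\begin{thm}
\label{thm:Completion}
Let $\cV$ be as in Theorem \ref{thm:Main}.
The following are equivalent:
\begin{enumerate}
\item $\cV$ is rigid.
\item Every closed $\cV$-monoidal category has closed completion.
\item Every tensored closed $\cV$-monoidal category has closed completion.
\item Every rigid $\cV$-monoidal category has closed completion.
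\end{enumerate}
The categories $\cT\dslash\cF$ arising from the right hand side of \eqref{eq:MPP} all have closed completion if and only if $\cV$ is monomial.
\end{thm}

For the equivalence of (1), (2), and (4), an initial object is enough in place of finite products and coproducts.
Related questions about cartesian closedness of free cocompletions of ordinary categories are studied in \cite{AR}.

\section{Enriched categories}

Throughout, $\cV$ is a braided monoidal category with braiding $\beta_{u,v}:uv\to vu$.
When $\cV$ is closed, its internal hom satisfies $\cV(uw\to v)\cong\cV(w\to\Vh(u\to v))$, with counit $\varepsilon$.
By the braiding, the tensor product then preserves colimits in both variables.
A dual of $u$ has $\ev:uu^*\to1_\cV$ and $\coev:1_\cV\to u^*u$.
For $\cV$ closed, we use the standard fact that $u$ is dualizable if and only if the mate
\begin{equation}
\label{eq:Dual}
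\Vh(u\to1_\cV)\,u\longrightarrow\Vh(u\to u)
\end{equation}
of $\varepsilon\id_u$ is invertible; compare \cite[\S5.4]{MPP}.
The rest of this section recalls known material \cite{Kel,Lin,MP,MPP} in a form suited to our calculations.

\subsection{Graded morphisms}

A morphism $f:a\to_ub$ of \emph{grade} $u$ in a $\cV$-category $\cC$ is an element of $\cV(u\to\cC(a\to b))$.
We write $\name f$ when we regard it as a morphism of $\cV$.
Morphisms of grade $1_\cV$ form the underlying category $\cC^\cV$, and we omit their grade.
Given $g:b\to_vc$ and $\phi\in\cV(u'\to u)$, we have a composite $f\circ g:a\to_{uv}c$, and a morphism $\phi\cdot f:a\to_{u'}b$ with $\name{\phi\cdot f}=\phi\circ\name f$.
By the Yoneda lemma, a $\cV$-category amounts to sets of graded morphisms, representable as functors of the grade, with an associative and unital composition which is natural in the grades.

A $\cV$-functor $\cL:\cC\to\cD$ has a right $\cV$-adjoint if and only if each $d\in\cD$ admits a \emph{counit}.
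This is a morphism $\varepsilon_d:\cL(\cR(d))\to d$ such that $g\mapsto\cL(g)\circ\varepsilon_d$ is a bijection from $\{a\to_u\cR(d)\}$ to $\{\cL(a)\to_ud\}$ for all $a$ and $u$.
As usual, one defines $\cR$ on $k:d\to_vd'$ by $\cL(\cR(k))\circ\varepsilon_{d'}=\varepsilon_d\circ k$.

A $\cV$-monoidal structure on $\cC$ amounts to a monoid structure on the objects, together with $\cV$-functors $a\otimes-$ and $-\otimes a$ extending left and right multiplication.
These must form commuting left and right actions of the monoid, and satisfy
\begin{equation}
\label{eq:Interchange}
(a\otimes g)\circ(f\otimes d)=\beta_{v,u}\cdot\big((f\otimes c)\circ(b\otimes g)\big)
\qquad\text{for }f:a\to_ub,\ g:c\to_vd.
\end{equation}
Indeed, \eqref{eq:Interchange} is a case of the braided interchange law of \cite{MP}.
Conversely, it implies that law for $f\otimes g:=(f\otimes c)\circ(b\otimes g)$, by exchanging the middle two of four factors.
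The braiding in \eqref{eq:Interchange} disappears when $f$ or $g$ has grade $1_\cV$.

\subsection{Tensored \texorpdfstring{$\cV$}{V}-categories}

\begin{defn}
A morphism $\eta:a\to_ut$ is \emph{universal} if $g\mapsto\eta\circ g$ is a bijection $\{t\to_vb\}\to\{a\to_{uv}b\}$ for all $b$ and $v$.
It is \emph{weakly universal} if this holds for all $b$ and for $v=1_\cV$.
We call $\cC$ \emph{tensored} if there is a universal morphism with each source and grade, and \emph{oplax tensored} if there is a weakly universal one.
A $\cV$-functor \emph{preserves tensors by $u$} if it preserves universal morphisms of grade $u$.
\end{defn}

When $\cV$ is closed, universality says that $\cC(t\to b)\cong\Vh(u\to\cC(a\to b))$, so these notions agree with those of \cite{MPP}.
Part (4) of the next lemma is due to Street \cite{Str}.

\begin{lem}
\label{lem:Universal}
\mbox{}
\begin{enumerate}
\item If $\eta:a\to_ut$ is weakly universal and $h:t\to t'$, then $\eta\circ h$ is weakly universal if and only if $h$ is invertible.
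Hence in a tensored $\cV$-category, weakly universal morphisms are universal.
\item An oplax tensored $\cV$-category is tensored if and only if its weakly universal morphisms are closed under composition.
\item Left $\cV$-adjoints preserve universal and weakly universal morphisms.
\item If $u$ is dualizable, then every $\cV$-functor preserves tensors by $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the Yoneda lemma.
Part (3) follows by transporting the defining bijections across the adjunction.

For (2), universal morphisms clearly compose.
Conversely, if $\eta:a\to_ut$, $\eta':t\to_vt'$, and $\eta\circ\eta'$ are weakly universal, then the first map and the composite in
$\{t'\to b\}\to\{t\to_vb\}\to\{a\to_{uv}b\}$
are bijections, so the second map is too.

For (4), it suffices to show that $\eta:a\to_ut$ is universal if and only if there is $\zeta:t\to_{u^*}a$ with
\[
\eta\circ\zeta=\ev\cdot\id_a
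\qquad\text{and}\qquad
\coev\cdot(\zeta\circ\eta)=\id_t,
\]
as every $\cV$-functor preserves these equations.
If $\eta$ is universal, the first equation defines $\zeta$.
The second holds after precomposing with $\eta$, by a zig-zag relation, and hence holds.
Conversely, given $\zeta$, the map $f\mapsto(\coev\id_v)\cdot(\zeta\circ f)$ is inverse to $g\mapsto\eta\circ g$.
\end{proof}

\subsection{Presheaves and completion}
\label{sec:Presheaves}

Suppose $\cV$ is closed.
A \emph{presheaf} $P$ on a $\cV$-category $\cA$ consists of objects $P(a)\in\cV$ with associative and unital actions $\cA(a\to b)P(b)\to P(a)$.
A morphism $P\to_pQ$ is a family of maps $P(a)p\to Q(a)$ commuting with the actions.
We write $a\bl u$ for the presheaf $\cA(-\to a)u$.
Evaluating at the identity of $a$ gives a bijection
\begin{equation}
\label{eq:Yoneda}
\{a\bl u\to_pQ\}\cong\cV(up\to Q(a)).
\end{equation}
So the presheaves $a\bl u$ form a $\cV$-category with hom objects $\Vh(u\to\cA(a\to b)v)$.
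This is the completion $\overline\cA$ of \cite[\S5.1]{MPP}.
It contains $\cA$ as the full subcategory on the objects $a\bl1_\cV$.
The identity of $uv$ gives a universal morphism $a\bl u\to_va\bl uv$.

Now suppose that $\cV$ also has finite products and coproducts.
Let $\cA^+$ be the ordinary category whose objects are finite lists $m=\coprod_ka_k\bl u_k$, and whose morphisms are the morphisms between the corresponding pointwise coproducts of presheaves.
It has finite coproducts.
It is a right $\cV$-module category with $m\tl v=\coprod_ka_k\bl u_kv$, and each $-\tl v$ preserves finite coproducts.
By \eqref{eq:Yoneda}, the functor $m\tl-$ has the right adjoint $n\mapsto\prod_k\Vh(u_k\to n(a_k))$.

A $\cV$-functor $\cL:\cA\to\cA$ induces a $\cV$-module endofunctor of $\cA^+$.
It sends $a\bl u$ to $\cL(a)\bl u$, and it acts on a morphism $u\to\coprod_k\cA(a\to b_k)v_k$ by applying $\cL$ to the hom objects.
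Likewise, $\cV$-natural transformations induce module transformations.
These assignments respect all compositions, so $\cV$-adjunctions induce adjunctions.

\section{Equivalence between \texorpdfstring{$\cV$}{V}-monoidal categories and lax central functors}
\label{sec:Lax}

An object of $Z_\ell(\cT)$ is an object $z\in\cT$ with a natural family $e_{a,z}:az\to za$ such that $e_{1_\cT,z}=\id_z$ and $e_{ab,z}=(\id_ae_{b,z})\circ(e_{a,z}\id_b)$.
Morphisms commute with these half-braidings, and $e_{a,zz'}=(e_{a,z}\id_{z'})\circ(\id_ze_{a,z'})$.

\begin{defn}
A \emph{lax central functor} is an oplax monoidal functor $\cF:\cV\to Z_\ell(\cT)$, with oplaxitor $\nu_{u,v}:\cF(uv)\to\cF(u)\cF(v)$, which satisfies the following conditions:
\begin{itemize}
\item (unitality) $\cF(1_\cV)$ is the unit of $Z_\ell(\cT)$, and $\nu_{1_\cV,v}=\id=\nu_{v,1_\cV}$,
\item (braiding) $\nu_{u,v}\circ e_{\cF(u),\cF(v)}=\cF(\beta_{u,v})\circ\nu_{v,u}$, and
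\item (adjoints) each $a\cF(-):\cV\to\cT$ has a right adjoint.
\end{itemize}
We call $\cF$ \emph{strong} if every $\nu_{u,v}$ is invertible, and \emph{central} if every $e_{a,\cF(v)}$ is invertible.
\end{defn}

When $\cT$ is closed, the last condition just says that $\cF:\cV\to\cT$ has a right adjoint.

\subsection{Lax central functors to \texorpdfstring{$\cV$}{V}-monoidal categories}

Given $\cF$, let the morphisms $a\to_ub$ of $\cT\dslash\cF$ be the elements $f\in\cT(a\cF(u)\to b)$, with $\phi\cdot f=(\id_a\cF(\phi))\circ f$.
These sets are representable in $u$ by hypothesis.
The composite of $f$ with $g:b\to_vc$ is $(\id_a\nu_{u,v})\circ(f\id_{\cF(v)})\circ g$.
It is natural, associative, and unital by the corresponding properties of $\nu$.
We put
\[
c\otimes f:=\id_cf,
\qquad
f\otimes c:=(\id_ae_{c,\cF(u)})\circ(f\id_c).
\]
The first formula clearly defines a $\cV$-functor.
The second does too, since $\cF(\phi)$ and $\nu_{u,v}$ are morphisms of $Z_\ell(\cT)$.
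They give commuting actions by the axioms for $e$.
For $f:a\to_ub$ and $g:c\to_vd$, naturality of $e$ gives
\begin{align*}
(a\otimes g)\circ(f\otimes d)
&=\big(\id_{ac}(\nu_{v,u}\circ e_{\cF(v),\cF(u)})\big)\circ(\id_ae_{c,\cF(u)}\id_{\cF(v)})\circ(fg),
\\
(f\otimes c)\circ(b\otimes g)
&=(\id_{ac}\nu_{u,v})\circ(\id_ae_{c,\cF(u)}\id_{\cF(v)})\circ(fg).
\end{align*}
So the braiding axiom gives \eqref{eq:Interchange}, and $\cT\dslash\cF$ is a $\cV$-monoidal category with underlying monoidal category $\cT$.
The identity of $\cF(v)$ is a morphism $\eta_v:1_\cT\to_v\cF(v)$, and each $a\otimes\eta_v$ is weakly universal by construction.

\subsection{\texorpdfstring{$\cV$}{V}-monoidal categories to lax central functors}

Suppose that $\cC$ is an oplax tensored $\cV$-monoidal category in which each $a\otimes-$ preserves weakly universal morphisms.
By Lemma \ref{lem:Universal}(3), this includes every closed $\cC$ for which $\cC(1_\cC\to-):\cC^\cV\to\cV$ has a left adjoint.

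Put $\cT=\cC^\cV$, and choose weakly universal morphisms $\eta_v:1_\cC\to_v\cF(v)$, taking $\eta_{1_\cV}$ to be the identity.
A morphism out of $a\cF(v)$ is determined by its composite with $a\otimes\eta_v$, and that composite can be prescribed freely.
So we may define $\cF(\phi)$ for $\phi:u\to v$, the oplaxitor, and the half-braidings by
\begin{equation}
\label{eq:Define}
\eta_u\circ\cF(\phi)=\phi\cdot\eta_v,
\qquad
\eta_{uv}\circ\nu_{u,v}=\eta_u\otimes\eta_v,
\qquad
(a\otimes\eta_v)\circ e_{a,\cF(v)}=\eta_v\otimes a.
\end{equation}
Functoriality of $\cF$, naturality of $\nu$, and the unit conditions are immediate.
For each remaining axiom, we precompose both sides with the appropriate $a\otimes\eta$ and use \eqref{eq:Define} and \eqref{eq:Interchange}.
The two sides give the same morphism, as listed here.
\[
\begin{array}{l|l}
\text{axiom}&\text{common value}\\ \hline
\text{naturality of $e$ in }h:a\to b&\eta_v\otimes h\\
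\text{the formula for }e_{ab,\cF(v)}&\eta_v\otimes ab\\
\cF(\phi)\text{ commutes with }e_{a,-}&\phi\cdot(\eta_v\otimes a)\\
\nu_{u,v}\text{ commutes with }e_{a,-}&\eta_u\otimes\eta_v\otimes a\\
\text{associativity of }\nu&\eta_u\otimes\eta_v\otimes\eta_w\\
\text{braiding}&\beta_{u,v}\cdot(\eta_v\otimes\eta_u)
\end{array}
\]
Only the last row uses \eqref{eq:Interchange} with two nontrivial grades, in the calculation
\[
\eta_u\circ(\cF(u)\otimes\eta_v)\circ e_{\cF(u),\cF(v)}
=\eta_u\circ(\eta_v\otimes\cF(u))
=\beta_{u,v}\cdot(\eta_v\otimes\eta_u).
\]
Finally, $\cC(a\to-)$ is right adjoint to $a\cF(-)$.
Thus $\cF$ is lax central.

\subsection{Equivalence}

\begin{prop}
\label{prop:Equivalence}
These constructions are mutually inverse, up to identity-on-objects isomorphism of $\cC$ and monoidal natural isomorphism of $\cF$.
For $\cC=\cT\dslash\cF$, the following hold.
\begin{enumerate}
\item $\cC$ is tensored if and only if $\cF$ is strong.
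\item $\cF(v)\in Z(\cT)$ if and only if each $-\otimes a$ preserves weakly universal morphisms of grade $v$.
\item $\cC$ is closed if and only if $\cT$ is closed.
\end{enumerate}
\end{prop}
\begin{proof}
Starting from $\cF$ and taking $\eta_v=\id_{\cF(v)}$, the equations \eqref{eq:Define} return $\cF$, $\nu$, and $e$.
Any other choice of the $\eta_v$ differs by unique isomorphisms, which respect \eqref{eq:Define}.

Starting from $\cC$, the maps $f\mapsto(a\otimes\eta_u)\circ f$ are bijections from the graded morphisms of $\cT\dslash\cF$ to those of $\cC$.
They are natural in $u$ and commute with $c\otimes-$.
They commute with $-\otimes c$ by the third equation of \eqref{eq:Define}.
They preserve identities, and they preserve composition because
\[
(a\otimes\eta_u\otimes\eta_v)\circ(f\otimes\cF(v))\circ g
=(a\otimes\eta_u)\circ f\circ(b\otimes\eta_v)\circ g.
\]

By Lemma \ref{lem:Universal}(1), the weakly universal morphisms are the $a\otimes\eta_v$ followed by isomorphisms.
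Since
\[
(a\otimes\eta_u)\circ(a\cF(u)\otimes\eta_v)=(a\otimes\eta_{uv})\circ(\id_a\nu_{u,v}),
\]
they are closed under composition exactly when $\cF$ is strong.
This proves (1), by Lemma \ref{lem:Universal}(2).
Similarly, (2) follows from
$b\otimes\eta_v\otimes a=(ba\otimes\eta_v)\circ(\id_be_{a,\cF(v)})$.
For (3), a counit $a[a,c]\to c$ in $\cT$ induces bijections $\cT(b\cF(u)\to[a,c])\cong\cT(ab\cF(u)\to c)$, so it is a counit in $\cC$.
The converse is the case $u=1_\cV$.
\end{proof}

By (2), centrality of $\cF$ is invariant under $\cV$-monoidal equivalence of $\cC$.
So if $\cF$ is not central, then no functor to a Drinfeld center gives a category equivalent to $\cT\dslash\cF$.
By Lemma \ref{lem:Universal}(3), $\cF$ is central whenever each $-\otimes a$ has a right $\cV$-adjoint, as it does when $\cC$ is rigid.

\begin{proof}[Proof of Theorem \ref{thm:Lax}]
In a tensored category, weakly universal and universal morphisms coincide, so we may restrict Proposition \ref{prop:Equivalence} using its part (1).
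The preservation condition is automatic in the two stated cases by Lemma \ref{lem:Universal}(3) and (4).
\end{proof}

\section{Invertible half-braidings and rigidity of \texorpdfstring{$\cV$}{V}}
\label{sec:Rigid}

In this section, $\cV$ is closed and has finite products and coproducts.
We write $\varnothing$ for initial objects.
Our aim is to build a tensored closed $\cV$-monoidal category in which \eqref{eq:Dual} is a component of a half-braiding.

\subsection{Triangular matrices}

Let $\cS$ be a closed monoidal category, and let $\cG:\cV\to Z_\ell(\cS)$ be lax central.
The basic example is $\cS=\cV$ with $\cG$ the identity and $e=\beta$, for which $\cS\dslash\cG=\Vh$.

\begin{defn}
An $\cS$--$\cV$ bimodule category $\cM$ is \emph{admissible} if it has finite coproducts, each $-\tl v$ preserves them, and the functors $s\tr-:\cM\to\cM$ and $m\tl-:\cV\to\cM$ have right adjoints.
A \emph{lax balancing} on $\cM$ is a family $e_{m,v}:m\tl v\to\cG(v)\tr m$, natural in $m$ and $v$, such that $e_{m,1_\cV}=\id_m$ and
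\begin{align}
e_{s\tr m,v}&=(\id_s\tr e_{m,v})\circ(e_{s,\cG(v)}\tr\id_m),
\label{eq:B1}\\
e_{m\tl w,v}&=(\id_m\tl\beta_{w,v})\circ(e_{m,v}\tl\id_w),
\label{eq:B2}\\
e_{m,uv}\circ(\nu_{u,v}\tr\id_m)&=(e_{m,u}\tl\id_v)\circ(\id_{\cG(u)}\tr e_{m,v}).
\label{eq:B3}
\end{align}
\end{defn}

Compare the balanced bimodules of \cite{Lau}.
We think of a triple $(s,m,w)$ as the upper triangular matrix $\left(\begin{smallmatrix}s&m\\&w\end{smallmatrix}\right)$.

\begin{lem}
\label{lem:Triangular}
Let $\cM$ be admissible with a lax balancing.
Then $\cT=\cS\times\cM\times\cV$ is closed monoidal under
\[
(s,m,w)(s',m',w')=\big(ss',\ (s\tr m')\sqcup(m\tl w'),\ ww'\big).
\]
The functor $\cF(v)=(\cG(v),\varnothing,v)$ is lax central, with half-braidings $(e_{s,\cG(v)},\,e_{m,v},\,\beta_{w,v})$.
It is strong if $\cG$ is strong.
\end{lem}
\begin{proof}
The functors $s\tr-$ and $-\tl w$ preserve finite coproducts.
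So the middle entry of any bracketed product of $n$ triples is canonically
\[
\coprod_{i=1}^n s_1\cdots s_{i-1}\tr m_i\tl w_{i+1}\cdots w_n.
\]
This gives an associator, and unitors for the unit $(1_\cS,\varnothing,1_\cV)$.
Their coherence is checked on each summand, where it is the coherence of the bimodule.
Write $[s,-]$ for the right adjoints of $s\otimes-$ and of $s\tr-$, and $\Mh(m\to-)$ for that of $m\tl-$.
The universal property of the coproduct shows that $(s,m,w)\otimes-$ has the right adjoint
\[
(t,n,x)\longmapsto\big([s,t],\ [s,n],\ \Mh(m\to n)\times\Vh(w\to x)\big).
\]

We have
\[
(s,m,w)\cF(v)\cong(s\cG(v),\,m\tl v,\,wv),
\qquad
\cF(v)(s,m,w)\cong(\cG(v)s,\,\cG(v)\tr m,\,vw).
\]
Give $\cF$ the oplaxitor $(\nu_{u,v},\id_\varnothing,\id_{uv})$.
All axioms hold in the first and last entries.
Consider the middle entry.
The axiom for the half-braiding with a product of two triples is \eqref{eq:B1} on the summand $s\tr m'$ and \eqref{eq:B2} on the summand $m\tl w'$.
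The morphisms $\cF(\phi)$ commute with the half-braidings by naturality in $v$, and the oplaxitors do so by \eqref{eq:B3}.
The associativity and braiding axioms compare maps out of $\varnothing$.
Finally, if $\cR$ is right adjoint to $\cG$, then $(s,m,w)\mapsto\cR(s)\times w$ is right adjoint to $\cF$.
\end{proof}

\subsection{A bimodule from the completion}
\label{sec:Bimodule}

Put $\cD=\cS\dslash\cG$, with weakly universal morphisms $\eta_v:1_\cD\to_v\cG(v)$.
Let $\cB$ be a $\cV$-category with an object $0$ such that $\cB(0\to0)=1_\cV$ with its trivial monoid structure.
For this section, $0$ may be the only object, but we will need a larger $\cB$ in \S\ref{sec:Completion}.

Let $\cA$ be the tensor product of the $\cV$-categories $\cD$ and $\cB$.
Its objects are pairs $(a,i)$, and its hom objects are $\cD(a\to b)\cB(i\to j)$.
Composition applies $\beta$ to the middle two factors and then composes in $\cD$ and $\cB$.
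The formula $s\tr(a,i)=(sa,i)$ defines an action of $\cS$ on $\cA$ by $\cV$-functors and $\cV$-natural transformations.
Since $\cD$ is closed, $s\tr-$ has the right $\cV$-adjoint $(b,j)\mapsto([s,b],j)$.
By \S\ref{sec:Presheaves}, $\cM:=\cA^+$ is an admissible bimodule.

For $x=(a,i)$, let $\eta^x_v:x\to_v\cG(v)\tr x$ be given by $\eta_v\otimes a$ and the identity of $i$.
Using \eqref{eq:Yoneda}, define $e_{x\bl u,v}:x\bl uv\to(\cG(v)\tr x)\bl u$ to be
\[
uv\xrightarrow{\ \beta_{u,v}\ }vu\xrightarrow{\ \name{\eta^x_v}\id_u\ }\cA(x\to\cG(v)\tr x)\,u.
\]
We extend $e$ to lists term by term.

\begin{lem}
\label{lem:Balancing}
The morphisms $e_{m,v}$ form a lax balancing on $\cM$.
\end{lem}
\begin{proof}
We first claim that every $g:x\to_py$ in $\cA$ satisfies
\begin{equation}
\label{eq:EtaNatural}
g\circ\eta^y_v=\beta_{p,v}\cdot\big(\eta^x_v\circ(\cG(v)\tr g)\big).
\end{equation}
Write $x=(a,i)$, $y=(b,j)$, $H=\cD(a\to b)$, and $K=\cB(i\to j)$.
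By naturality in $p$, we may assume $\name g=\id_{HK}$.
Let $g_0:a\to_Hb$ have $\name{g_0}=\id_H$.
The two sides of \eqref{eq:EtaNatural} are
\[
(\id_H\beta_{K,v})\circ\big(\name{g_0\circ(\eta_v\otimes b)}\id_K\big)
\qquad\text{and}\qquad
\beta_{HK,v}\circ\big(\name{(\eta_v\otimes a)\circ(\cG(v)\otimes g_0)}\id_K\big).
\]
They agree by \eqref{eq:Interchange} and the hexagon identity $\beta_{HK,v}=(\id_H\beta_{K,v})\circ(\beta_{H,v}\id_K)$.

For naturality in $m$, it suffices to consider a morphism from $x\bl u$ to $n=\coprod_ky_k\bl u_k$.
This is a map $f:u\to\coprod_kH_ku_k$, where $H_k=\cA(x\to y_k)$.
By naturality of $\beta$, both $(f\tl\id_v)\circ e_{n,v}$ and $e_{x\bl u,v}\circ(\id_{\cG(v)}\tr f)$ have the form
\[
(f\id_v)\circ\coprod_k\big((\id_{H_k}\beta_{u_k,v})\circ(\name{l_k}\id_{u_k})\big).
\]
Here $l_k$ is respectively the left or the right side of \eqref{eq:EtaNatural} for $\name g=\id_{H_k}$.
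So the two agree.
Naturality in $v$ follows from the first equation of \eqref{eq:Define}, and clearly $e_{m,1_\cV}=\id_m$.

The other axioms can be checked for $m=x\bl z$.
The third equation of \eqref{eq:Define} gives $(s\tr\eta^x_v)\circ(e_{s,\cG(v)}\tr x)=\eta_v^{s\tr x}$, which gives \eqref{eq:B1}.
Equation \eqref{eq:B2} is the hexagon identity for $\beta_{zw,v}$.
Both sides of \eqref{eq:B3} equal
\[
\beta_{z,uv}\circ\big(\name{\eta^x_u\circ(\cG(u)\tr\eta^x_v)}\id_z\big).
\]
For the left side this is the second equation of \eqref{eq:Define}, and for the right side it is the hexagon identity for $\beta_{z,uv}$.
\end{proof}

\begin{defn}
We write $\Delta(\cD,\cB)$ for the $\cV$-monoidal category $\cT\dslash\cF$ given by Lemmas \ref{lem:Triangular} and \ref{lem:Balancing}.
By Proposition \ref{prop:Equivalence}, it is closed and oplax tensored, and it is tensored if $\cD$ is.
\end{defn}

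\begin{prop}
\label{prop:Detect}
Suppose the half-braiding of $\cF(v)$ in $\Delta(\cD,\cB)$ is invertible.
Then composition with $\eta_v$ gives an isomorphism $\cD(a\to1_\cD)v\to\cD(a\to\cG(v))$ for every $a\in\cD$, and $\eta_v$ is universal in $\cD$.
\end{prop}
\begin{proof}
For $m=(1_\cD,0)\bl1_\cV$, the morphism of presheaves $e_{m,v}$ is invertible.
Its component at $(a,0)$ is the stated map.
These maps therefore form an isomorphism $1_\cD\bl v\to\cG(v)\bl1_\cV$ in $\overline\cD$.
Composing the universal morphism $1_\cD\bl1_\cV\to_v1_\cD\bl v$ with this isomorphism gives $\eta_v$.
Hence $\eta_v$ is universal in $\overline\cD$, and so in its full subcategory $\cD$.
\end{proof}

\subsection{When Drinfeld centers suffice}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
If $v$ is dualizable, then $\cF(v)\in Z(\cT)$ for every tensored $\cT\dslash\cF$, by Lemma \ref{lem:Universal}(4) and Theorem \ref{thm:Lax}.
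Together with the rest of Theorem \ref{thm:Lax}, this gives $(1)\Rightarrow(2)\Rightarrow(3)$.

Conversely, suppose $\cF(v)\in Z(\cT)$ for the tensored closed category $\Delta(\Vh,\cB)$.
Proposition \ref{prop:Detect} with $a=v$ says that the map \eqref{eq:Dual} for $v$ is invertible, so $v$ is dualizable.
This proves the last assertion, and also $(3)\Rightarrow(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Oplax}]
By Proposition \ref{prop:Equivalence}, the oplax statement holds exactly when every closed oplax tensored category has central classifying functor.
If it holds, then $\cV$ is rigid by Theorem \ref{thm:Main}.
Let $\cD$ be closed and oplax tensored.
Applying the statement to $\Delta(\cD,\cB)$, we see from Proposition \ref{prop:Detect} that each $\eta_v$ is universal in $\cD$.
By Lemma \ref{lem:Universal}(3), so is each $a\otimes\eta_v$, and $\cD$ is tensored.
The converse follows from Theorem \ref{thm:Main}.

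In the linear case, let $\cD\subset\Vh$ be the full subcategory on the finite direct sums of $1_\cV$.
It is closed under tensor products and internal homs, and $\cD^\cV\simeq\Vect$.
The functor $\cD(1_\cD\to-)$ is the inclusion of $\Vect$ in $\cV$.
It has a left adjoint, which sends $v$ to the linear dual of $\cV(v\to1_\cV)$.
If $\cV$ is rigid and $\cD$ is tensored, then the inclusion $\cD\to\Vh$ preserves tensors by Lemma \ref{lem:Universal}(4).
The tensor of $1_\cV$ by $v$ in $\Vh$ is $v$, so every $v$ is a finite direct sum of copies of $1_\cV$.

Conversely, $\Vect$ is rigid, and its functor $\Vect(k\to-)$ reflects isomorphisms.
So over $\Vect$, every weakly universal morphism is universal.
\end{proof}

\section{A non-rigid base with invertible half-braidings}
\label{sec:Nets}

We now prove Theorem \ref{thm:Nets}.
The base $\cN$ is a category of proof nets for multiplicative linear logic with the mix rule.
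Presenting such nets by cographs, and testing their correctness semantically, are ideas of Retor\'e \cite{Ret97,Ret03}.
We give a direct definition and use no results from proof theory.

\subsection{Cographs}

On the ordered set $\{-1,0,1\}$, define operations $\odot$ and $\oplus$ which both have unit $0$, and which are respectively the minimum and the maximum on $\{-1,1\}$.
They are associative, commutative, and monotone, and negation exchanges them.
Checking the three values of $x$ shows that
\begin{equation}
\label{eq:Residual}
x\odot y\leq z\iff y\leq(-x)\oplus z.
\end{equation}

For finite simple graphs, write $A\sqcup B$ for the disjoint union and $A^\perp$ for the complement.
Write $AB$ for the \emph{join}, obtained from $A\sqcup B$ by adding all edges between $A$ and $B$.
A \emph{cograph} is a graph built from the empty graph and single vertices by disjoint unions and joins.
Cographs are closed under complements and induced subgraphs.
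The path on four vertices and its complement are both connected, so \emph{no cograph has an induced path on four vertices}.

A \emph{labelling} $\lambda$ of a cograph $A$ assigns $-1$, $0$, or $1$ to each vertex.
Its \emph{value} $\val A_\lambda$ is $0$ if $A$ is empty, and is the label if $A$ is one vertex.
In general, it is computed by using $\oplus$ for disjoint unions and $\odot$ for joins.
This is well defined, since both operations are associative and commutative, and the decompositions of $A$ and $A^\perp$ into connected components are unique.
By induction, we have the following facts.
\begin{itemize}
\item[(N1)] $\val{A^\perp}_{-\lambda}=-\val A_\lambda$.
\item[(N2)] Deleting vertices labelled $0$ does not change the value, and $\val A_\lambda=0$ only if $\lambda=0$.
\item[(N3)] If $\lambda$ is $1$ at one vertex, $-1$ at another, and $0$ elsewhere, then $\val A_\lambda=-1$ if these vertices are adjacent, and $\val A_\lambda=1$ otherwise.
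\end{itemize}

A \emph{diagram} $A\to B$ is a partition of the disjoint union of the vertex sets into pairs, called \emph{strands}.
A strand with one end in $A$ and one in $B$ is a \emph{through strand}.
Labellings $\lambda$ of $A$ and $\mu$ of $B$ are \emph{compatible} if the two ends of each through strand have equal labels, and the two ends of every other strand have opposite labels.

\begin{defn}
The objects of $\cN$ are the cographs.
A morphism $A\to B$ is a diagram such that $\val A_\lambda\leq\val B_\mu$ for all compatible $\lambda$ and $\mu$.
\end{defn}

We compose morphisms $A\to B\to C$ by gluing strands along $B$.
No closed loop can appear.
Otherwise, labelling its vertices alternately by $1$ and $-1$, and all other vertices by $0$, would give $0\leq\val B_\mu\leq0$, contrary to (N2).
Compatible labellings for the composite extend along the strands to $B$, so the composite is a morphism.

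The join makes $\cN$ symmetric monoidal, with the empty graph as unit.
By \eqref{eq:Residual} and (N1), it is closed with $\Nh(A\to B)=A^\perp\sqcup B$, and mates have the same strands.
An isomorphism has only through strands and preserves values, so by (N3) it is an isomorphism of graphs.
For a single vertex $u$, the source of \eqref{eq:Dual} has an edge and the target does not.
Hence $\cN$ is not rigid.

\subsection{The structure of \texorpdfstring{$\cN$}{N}-monoidal categories}

Let $\cC$ be an $\cN$-monoidal category, and put $X_a=\cC(1_\cC\to a)$.
We call a morphism of $\cN$ \emph{bijective} if all its strands are through strands.
It need not be invertible.

\begin{lem}
\label{lem:Structure}
The graph $X_{1_\cC}$ is empty.
The mate $\cC(a\to b)\to\Nh(X_a\to X_b)$ of composition and the tensor product morphism $X_aX_b\to X_{ab}$ are bijective.
\end{lem}
\begin{proof}
Let $\Lambda(A)$ be the tensor product of one copy of $\mathbb C^2$ for each vertex of $A$.
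Interpret strands by the identity, the standard bilinear form, and its inverse.
As no loops occur, $\Lambda:\cN\to\Vect$ is a symmetric monoidal functor, and it preserves internal homs.
A diagram with $r$ through strands is sent to a map of rank $2^r$.
So $\Lambda(f)$ is never zero, and it is invertible exactly when $f$ is bijective.

We claim that $\Lambda$ sends every monoid $A$ in $\cN$ to a matrix algebra.
By the unit laws, no strand of the multiplication $AA\to A$ joins two outputs, two left inputs, or two right inputs.
They also force each through strand to join two copies of the same vertex.
Let $L$ and $R$ be the sets of outputs joined to left and to right inputs respectively.
The remaining strands match the left inputs in $R$ with the right inputs in $L$.
So $\Lambda(A)=\Lambda(L)\otimes\Lambda(R)$ has product $(x\otimes y)(x'\otimes y')=\omega(y,x')\,x\otimes y'$ for a perfect pairing $\omega$.
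This proves the claim.

Applying $\Lambda$ to the hom objects of $\cC$ gives a linear monoidal category $\cD$ whose endomorphism algebras are matrix algebras.
The algebra $\cD(1\to1)$ is commutative, so it is $\mathbb C$, and $X_{1_\cC}$ is empty.
The image of $\cD(a\to1)\otimes\cD(1\to a)\to\cD(a\to a)$ is a nonzero two-sided ideal, so it contains $\id_a$.
Thus in the additive envelope of $\cD$, each $a$ is a retract of a finite sum of copies of $1$.
The maps
\[
\cD(a\to b)\to\operatorname{Hom}(\cD(1\to a),\cD(1\to b)),
\qquad
\cD(1\to a)\otimes\cD(1\to b)\to\cD(1\to ab)
\]
are natural in $a$ and invertible for $a=1$.
Hence they are invertible for all $a$.
\end{proof}

We use the lemma to identify the vertex sets of $\cC(a\to b)$ and of $X_{ab}$ with that of $X_a\sqcup X_b$.
A morphism $f:a\to_ub$ then has the same strands as the map $X_au\to X_b$ given by composition with $f$.
By the category axioms and braided interchange, identities have identity diagrams, composites are computed by gluing, and tensor products are computed by juxtaposition.
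In particular, the composition morphism $\cC(a\to b)\cC(b\to c)\to\cC(a\to c)$ joins the two copies of $X_b$ and passes $X_a$ and $X_c$ through.

A \emph{labelled object} is a pair $x=(a,\lambda)$, where $\lambda$ is a labelling of $X_a$.
Labelled objects multiply by juxtaposing their labellings.
For $y=(b,\mu)$, put
\[
h(x,y):=\val{\cC(a\to b)}_{(-\lambda,\mu)}.
\]
The identity elements, composition, and tensor product of $\cC$ are morphisms of $\cN$, so
\begin{equation}
\label{eq:h}
0\leq h(x,x),
\qquad
h(x,y)\odot h(y,z)\leq h(x,z),
\qquad
h(x,y)\odot h(x',y')\leq h(xx',yy').
\end{equation}
Call $x$ and $y$ \emph{equivalent} if $h(x,y)\geq0$ and $h(y,x)\geq0$.
By \eqref{eq:h}, equivalence respects products, and $h$ depends only on equivalence classes.
Every object with the zero labelling is equivalent to $1_\cC$.
So factors with the zero labelling may be inserted in, or deleted from, either argument of $h$.

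\subsection{Half-braidings over \texorpdfstring{$\cN$}{N}}

\begin{proof}[Proof of Theorem \ref{thm:Nets}]
Let $\cC$ be a tensored closed $\cN$-monoidal category with classifying functor $\cF$.
Fix $t\in\cC$ and $v\in\cN$.
We must show that $e=e_{t,\cF(v)}$ is invertible.

Precomposition with $a\otimes\eta_v$ is an isomorphism $\cC(a\cF(v)\to b)\to v^\perp\sqcup\cC(a\to b)$.
Its diagram is the identity on $X_a$ and $X_b$, and its other strands are those of $\eta_v$.
So $\eta_v$ is bijective, and we use it to identify the vertices of $v$ and $X_{\cF(v)}$.
For $q=(\cF(v),\kappa)$, we obtain
\begin{equation}
\label{eq:hTensor}
h(xq,y)=(-\val v_\kappa)\oplus h(x,y).
\end{equation}
Similarly, the isomorphism $\cC(b\to[a,1_\cC])\to\cC(ab\to1_\cC)$ is the identity on $X_b$, and its other strands are those of the counit.
These form a bijection from $X_{[a,1_\cC]}$ to $X_a$ which does not depend on $b$.
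Transporting labels along it, we see that for each labelled object $q$ there is a labelled object $r$ with
\begin{equation}
\label{eq:hClosed}
h(qy,1_\cC)=h(y,r)\qquad\text{for all }y.
\end{equation}

By \eqref{eq:Define}, the diagram of $e$ is the evident bijection between the vertices of $X_{t\cF(v)}$ and $X_{\cF(v)t}$.
The graphs
\[
\Gamma=\cC(\cF(v)t\to t\cF(v))
\qquad\text{and}\qquad
\Gamma'=\cC(t\cF(v)\to t\cF(v))
\]
have the same vertices: a source copy $j^*$ and a target copy $j$ of each vertex of $X_t$ or $v$.
It suffices to show that $\Gamma=\Gamma'$.
For then the identity element $1_\cN\to\Gamma'$ gives a morphism $\cF(v)t\to t\cF(v)$ whose composites with $e$ have identity diagrams.

Let $p$ and $q$ be labelled copies of $t$ and $\cF(v)$.
If either has the zero labelling, then $h(qp,y)=h(pq,y)$ for all $y$.
By (N3), $\Gamma$ and $\Gamma'$ can therefore differ only on a pair $j^*,k^*$ with $j\in X_t$ and $k\in v$.
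Such a pair is not adjacent in $\Gamma'=v^\perp\sqcup\cC(t\to t\cF(v))$.
Suppose it is adjacent in $\Gamma$.

Let $p^\pm$ be $t$ with the label $\pm1$ at $j$ and $0$ elsewhere.
Define $q^\pm$ from $\cF(v)$ and $k$ in the same way.
By \eqref{eq:hTensor}, we have $h(xq^-,y)=1$ for all $x$ and $y$.
We now determine the other five adjacencies among $j^*,k^*,j,k$ in $\Gamma$, using (N3) each time.
\begin{itemize}
\item
The pairs $j^*j$, $k^*k$, and $k^*j$ are not adjacent, because $h(p^+,p^+)\geq0$, $h(q^+,q^+)\geq0$, and $h(q^-,p^-)=1$.
\item
We have $h(1_\cC,p^+q^-)\odot h(p^+q^-,1_\cC)\leq h(1_\cC,1_\cC)=0$, and the second factor is $1$.
So the first factor is $-1$, and $j$ is adjacent to $k$.
\item
Choose $r$ as in \eqref{eq:hClosed} for $q=q^-$.
Since $j^*$ and $k^*$ are adjacent, $h(p^+,r)=h(q^-p^+,1_\cC)=-1$.
By \eqref{eq:hTensor}, $h(q^+,r)=h(q^-q^+,1_\cC)=(-1)\oplus1=1$.
Now $h(p^+,q^+)\odot h(q^+,r)\leq h(p^+,r)$ forces $h(p^+,q^+)=-1$.
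So $j^*$ is adjacent to $k$.
\end{itemize}
Thus $k^*,j^*,k,j$ is an induced path in the cograph $\Gamma$, which is impossible.
\end{proof}

\section{When is the completion closed?}
\label{sec:Completion}

In this section, $\cV$ is closed and braided.

\subsection{A criterion}

A \emph{strength} on a functor $\Phi:\cV\to\cV$ is a natural, associative, and unital family $\sigma_{z,y}:z\Phi(y)\to\Phi(zy)$.
For a presheaf $P$, we then get a presheaf $\Phi P$, whose action is $\sigma$ followed by $\Phi$ of the action on $P$.
We give
\[
\Phi_{u,w}(y):=\Vh(u\to yw)
\]
the strength whose mate is $(\beta_{z,u}^{-1}\id)\circ(\id_z\varepsilon):uz\Phi_{u,w}(y)\to zyw$, and we write $\Phi_u=\Phi_{u,1_\cV}$.
The presheaf on the left in Theorem \ref{thm:Criterion} is $\Phi_{u,w}\cC(-\to c)$.
By naturality of $\beta$ and the hexagon, the strength
\begin{equation}
\label{eq:Strength}
\sigma_{u,1_\cV}:u\Phi_u(1_\cV)\longrightarrow\Phi_u(u)
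\end{equation}
is a braiding followed by \eqref{eq:Dual}.
So it is invertible if and only if $u$ is dualizable.

The $\cV$-monoidal structure of $\overline\cC$ in \cite[\S8]{MPP} has $(a\bl u)(b\bl v)=ab\bl uv$.
We only need its formula for $(a\bl u)\otimes-$.
This functor sends a morphism $g:vp\to\cC(b\to d)x$ of grade $p$ to
\begin{equation}
\label{eq:Whisker}
uvp\xrightarrow{\id_ug}u\,\cC(b\to d)x
\xrightarrow{\beta^{-1}_{\cC(b\to d),u}\id_x}\cC(b\to d)ux
\xrightarrow{(a\otimes-)\id_{ux}}\cC(ab\to ad)ux.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Criterion}]
Let $\cL=(a\bl u)\otimes-$, and fix $c\bl w\in\overline\cC$.
By \eqref{eq:Whisker}, the presheaf $P(b)=\overline\cC(\cL(b\bl1_\cV)\to c\bl w)$ on $\cC$ is
\[
P=\Phi_{u,w}\cC(a\otimes-\to c)\cong\Phi_{u,w}\cC(-\to[a,c]).
\]
It suffices to show that $c\bl w$ admits a counit for $\cL$ if and only if $P$ is isomorphic to some $d\bl x$.

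A morphism $\theta:\cL(d\bl x)\to c\bl w$ induces maps
\[
\theta_{b,v,p}:\{b\bl v\to_pd\bl x\}\to\{\cL(b\bl v)\to_pc\bl w\},
\qquad g\mapsto\cL(g)\circ\theta.
\]
Those with $v=1_\cV$ form a morphism of presheaves $\theta':d\bl x\to P$.
Under \eqref{eq:Yoneda}, $\theta'$ is the mate $x\to P(d)$ of $\theta:ux\to\cC(ad\to c)w$.
So every morphism $d\bl x\to P$ arises from exactly one $\theta$.

By \eqref{eq:Whisker}, $\cL$ sends the universal morphism $b\bl1_\cV\to_vb\bl v$ to the universal morphism $ab\bl u\to_vab\bl uv$.
Precomposing with these identifies $\theta_{b,v,p}$ with $\theta_{b,1_\cV,vp}$.
Hence $\theta$ is a counit if and only if $\theta'$ is invertible.
\end{proof}

\begin{example}
Even the completion of $\Vh$ need not be closed.
Let $\cV$ be the category of finite dimensional modules over $R=k[t]/(t^2)$, with tensor product over $R$.
Take $c=R$ and $u=w=R\oplus k$.
Write $y_0$ and $y_1$ for the cokernel and kernel of $t$ on a module $y$, so that
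\[
\Phi_{u,w}(y)\cong y\oplus y_0^{\oplus2}\oplus y_1.
\]
The functor $b\mapsto b^\vee=\Vh(b\to R)$ is a duality.
So if the completion were closed, Theorem \ref{thm:Criterion} would give $\Phi_{u,w}(y)\cong\Vh(d^\vee\to y)x$, naturally in $y$.
If $d^\vee\cong R^m\oplus k^n$ and $x\cong R^p\oplus k^q$, this functor is $y^{\oplus mp}\oplus y_0^{\oplus mq}\oplus y_1^{\oplus n(p+q)}$.
Counting free summands at $y=R$ gives $mp=1$.
Comparing the ranks of the maps induced by $R\twoheadrightarrow k$ and $k\hookrightarrow R$ then gives $mq=2$ and $n(p+q)=1$.
These equations imply $3n=1$, which is impossible.
\end{example}

\subsection{Completion and rigidity of \texorpdfstring{$\cV$}{V}}

If $u$ is dualizable, then $\Phi_{u,w}(y)=u^*yw$, and its strength $\sigma_{y,1_\cV}=\beta_{y,u^*}\id_w$ is invertible.
So $\Phi_{u,w}\cC(-\to c)\cong c\bl u^*w$.
This recovers the result of \cite[\S8.3]{MPP} that completion preserves closedness over a rigid base.
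We now prove two converses.

\begin{prop}
\label{prop:RigidExample}
Suppose $\cV$ has an initial object and is not rigid.
Then there is a $\cV$-monoidal category whose objects are all invertible, and whose completion is not closed.
\end{prop}
\begin{proof}
The object $\top=\Vh(\varnothing\to\varnothing)$ is terminal.
If $\varnothing\not\cong\top$, put $u=\varnothing$.
Otherwise, let $u$ be any object without a dual.
Let $G$ be the free abelian group on $g_1,g_2,\dots$.
Put $A_0=1_\cV$ and $A_{g_i}=u$.
For all other $g\in G$, put $A_g=\varnothing$ if $g$ has a negative coordinate, and $A_g=\top$ if it does not.

Let $A_gA_h\to A_{g+h}$ be the identity if $g$ or $h$ is $0$.
In all other cases there is a unique such map, because the source is initial or the target is terminal.
For the same reason, this multiplication is associative and commutative.
So we get a $\cV$-monoidal category $\cC$ with group of objects $G$ and $\cC(g\to h)=A_{h-g}$, using the multiplication for both composition and tensor product.
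Each $g\otimes-$ is invertible, so $\cC$ is closed.

If $\overline\cC$ is closed, then $\Phi_u\cC(-\to0)\cong d\bl x$ for some $d$ and $x$.
Choose $i$ such that the $i$th coordinate of $d$ is zero.
If $\varnothing\not\cong\top$, evaluating at $g_i$ gives $\top\cong A_{d-g_i}x\cong\varnothing$, a contradiction.
So $\varnothing$ is a zero object.
If $d\neq0$, evaluating at $-g_i$ gives $\Vh(u\to u)\cong A_{d+g_i}x\cong\varnothing$.
Then $u$ is a zero object, and hence dualizable.
If $d=0$, the action of $\cC(-g_i\to0)=u$ on $d\bl x$ is invertible.
The corresponding action on $\Phi_u\cC(-\to0)$ is \eqref{eq:Strength}, so again $u$ is dualizable.
Both cases contradict the choice of $u$.
\end{proof}

For the rest of this section, $\cV$ has finite products and coproducts.
For an admissible bimodule $\cM$, let $\Mh$ be the $\cV$-category whose morphisms $m\to_vn$ are the elements of $\cM(m\tl v\to n)$.

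\begin{lem}
\label{lem:Restrict}
In Lemma \ref{lem:Triangular}, take $\cS=\cV$ with $\cG$ the identity.
If $\cC=\cT\dslash\cF$ has closed completion, then each presheaf $\Phi_{u,w}\Mh(-\to n)$ on $\Mh$ is isomorphic to one of the form $\Mh(-\to d)x$.
\end{lem}
\begin{proof}
Put $\iota(m)=(\varnothing,m,\varnothing)$.
Since $\iota(m)\cF(v)\cong\iota(m\tl v)$, the morphisms $\iota(m)\to_v(s,d,z)$ are the elements of $\cM(m\tl v\to d)$, compatibly with composition.
Thus $\iota:\Mh\to\cC$ is a $\cV$-functor, and $\cC(-\to(s,d,z))$ restricts along it to $\Mh(-\to d)$.
Now restrict the isomorphism of Theorem \ref{thm:Criterion} for $c=\iota(n)$.
\end{proof}

\begin{prop}
\label{prop:TensoredExample}
If $\cV$ is not rigid, then some tensored closed $\cV$-monoidal category has a completion which is not closed.
\end{prop}
\begin{proof}
Let $u$ have no dual.
Let $\cB$ have objects $0,1,2,\dots$, with $\cB(i\to i)=1_\cV$, with $\cB(i\to0)=u$ for $i\geq1$, and with all other hom objects initial.
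The unit laws determine its composition.
Consider $\Delta(\Vh,\cB)$, with its bimodule $\cM$ from \S\ref{sec:Bimodule}.
Put $m_i=(1_\cV,i)\bl1_\cV$.
By \eqref{eq:Yoneda}, $\Mh(m_i\to n)$ is the value of the presheaf $n$ at $(1_\cV,i)$.
In particular, $\Mh(m_0\to m_0)=1_\cV$, and $\Mh(m_i\to m_0)=u$ for $i\geq1$.

For $i\geq1$, call a presheaf $P$ on $\Mh$ \emph{free at $i$} if the action $uP(m_0)\to P(m_i)$ is invertible.
If $j\neq i$, then $\Mh(-\to(a,j)\bl w)$ is free at $i$.
Indeed, for $j=0$ the action is $\beta_{u,a}\id_w:uaw\to auw$, and for $j\neq0$ its source and target are initial.
Each $d\in\cM$ is a finite pointwise coproduct of objects $(a,j)\bl w$.
So every $\Mh(-\to d)x$ is free at all but finitely many $i$.

For $\Phi_u\Mh(-\to m_0)$, the action in question is \eqref{eq:Strength}, so this presheaf is free at no $i$.
By Lemma \ref{lem:Restrict}, the completion of $\Delta(\Vh,\cB)$ is not closed.
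\end{proof}

\subsection{Completion for central functors}

\begin{defn}
\label{defn:Monomial}
We call $\cV$ \emph{monomial} if for all $u,w\in\cV$ there are $u',w'\in\cV$ and a natural isomorphism $\Phi_{u,w}(y)\cong\Phi_{u'}(y)w'$ which commutes with the strengths.
The strength on the right is $\sigma\id_{w'}$.
\end{defn}

For $\cV$ rigid, take $u'=1_\cV$ and $w'=u^*w$.
For $\cV$ cartesian closed, take $u'=u$ and $w'=\Vh(u\to w)$.

\begin{prop}
\label{prop:Monomial}
The base $\cV$ is monomial if and only if $\cT\dslash\cF$ has closed completion whenever $\cT$ is closed and $\cF$ is strong and central.
\end{prop}
\begin{proof}
Let $\cC=\cT\dslash\cF$ be such a category.
Each $\eta_u\otimes b$ is universal, so precomposition with it is an isomorphism $\cC(\cF(u)b\to c)\cong\Phi_u(\cC(b\to c))$.
For $g:b'\to_zb$, equation \eqref{eq:Interchange} gives
\[
(\eta_u\otimes b')\circ(\cF(u)\otimes g)=\beta_{z,u}^{-1}\cdot\big(g\circ(\eta_u\otimes b)\big).
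\]
So this is an isomorphism of presheaves in $b$, and $\Phi_u\cC(-\to c)\cong\cC(-\to[\cF(u),c])$.
If $\cV$ is monomial, it follows that $\Phi_{u,w}\cC(-\to c)\cong[\cF(u'),c]\bl w'$.
Hence $\overline\cC$ is closed by Theorem \ref{thm:Criterion}.

For the converse, we use $\cM=\cV^{\mathrm{op}}$ as a bimodule, in the spirit of the Chu construction \cite{Chu}.
It has finite coproducts, and a right action $y\tl z=\Vh(z\to y)$.
Since
\[
\cM(y'\tl z\to y)\cong\cV(zy\to y'),
\]
both $-\tl z$ and $y'\tl-$ have right adjoints.
Define a left action by $s\tr y:=y\tl s$, with the constraints
\[
\id_y\tl\beta_{t,s}:s\tr(t\tr y)\to st\tr y,
\qquad
\id_y\tl\beta_{w,s}:s\tr(y\tl w)\to(s\tr y)\tl w.
\]
In each crossing, the variable written further to the right in the expression passes over the other.
So any two composites of constraints with the same source and target give the same braid, and $\cM$ is an admissible bimodule.

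The identity maps $y\tl v\to v\tr y$ form a lax balancing.
Indeed, once the constraints are restored, \eqref{eq:B1}, \eqref{eq:B2}, and \eqref{eq:B3} say respectively that
\[
\beta_{v,s}^{-1}\circ\beta_{v,s}\circ\beta_{s,v}\circ\beta_{s,v}^{-1},
\qquad
\beta_{w,v}\circ\beta_{w,v}^{-1},
\qquad
\beta_{v,u}^{-1}\circ\beta_{v,u}
\]
are identities.
So Lemma \ref{lem:Triangular} gives a closed $\cT$ with a strong central $\cF$.
By hypothesis, Lemma \ref{lem:Restrict} applies to it.

A morphism $y'\to_zy$ of $\Mh$ is a map $f:zy\to y'$ in $\cV$.
For a functor $\Psi$ with a strength, the presheaf $\Psi\Mh(-\to1_\cV)$ has value $\Psi(y)$ at $y$, and $f$ acts by $\sigma_{z,y}\circ\Psi(f)$.
Taking first $z=1_\cV$ and then $f=\id_{zy}$, we see that an isomorphism between two such presheaves is a natural isomorphism commuting with the strengths.

Moreover, $\Mh(-\to d)\cong\Phi_d\Mh(-\to1_\cV)$.
The isomorphism sends $g:pd\to y$ to the mate of $\beta_{p,d}^{-1}\circ g$, and it respects the actions because $\beta_{zp,d}^{-1}=(\beta_{z,d}^{-1}\id_p)\circ(\id_z\beta_{p,d}^{-1})$.
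Therefore Lemma \ref{lem:Restrict} with $n=1_\cV$ gives $\Phi_{u,w}(y)\cong\Phi_d(y)x$, naturally in $y$ and compatibly with the strengths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Completion}]
We saw above that $(1)\Rightarrow(2)$.
The implication $(2)\Rightarrow(3)$ is trivial, and $(2)\Rightarrow(4)$ holds because rigid $\cV$-monoidal categories are closed \cite[\S6.2]{MPP}.
Propositions \ref{prop:TensoredExample} and \ref{prop:RigidExample} give $(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$.
The last assertion is Proposition \ref{prop:Monomial}.
\end{proof}

\begin{remark}
Two questions remain for bases with very few limits and colimits.
Theorem \ref{thm:Nets} shows that rigidity does not characterize the arbitrary closed braided bases over which \eqref{eq:MPP} holds, and we have no intrinsic description of that larger class.
We also do not know whether the initial object can be omitted from the equivalence of (1) and (2) in Theorem \ref{thm:Completion}.
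\end{remark}

\end{document}
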